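\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\RCD}{\mathrm{RCD}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A short proof of the quantitative Obata theorem,\\ with the optimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
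\maketitle

\begin{abstract}
We give a short proof of the quantitative Obata theorem of Cavalletti, Mondino and Semola for essentially non-branching $\CD(N-1,N)$ spaces. The argument also raises the exponent in their $L^2$ estimate from $1/(6N+4)$ to $\min\{1/2,1/N\}$, which is optimal. It consists in computing the amplitude $(u^2+|\nabla u|^2)^{1/2}$ of an almost optimal function $u$ in two ways: along transport rays, and by rearrangement.
\end{abstract}

\tableofcontents

\section{Introduction}

A positive lower bound on the Ricci curvature forces a gap in the spectrum of the Laplacian. On a closed $N$-manifold with $\mathrm{Ric}\ge N-1$ the first non-zero eigenvalue is at least $N$ (Lichnerowicz \cite{Li}), and only the unit sphere attains this value (Obata \cite{Ob}). There the first eigenfunctions with mean square one are the functions $\sqrt{N+1}\cos\sfd_P$, where $\sfd_P$ is the distance from a point $P$. This paper is about the stability of that description.

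We work with metric measure spaces $(X,\sfd,\mm)$ that satisfy the condition $\CD(N-1,N)$ of Sturm \cite{St} and Lott--Villani \cite{LV} and are essentially non-branching \cite{RS}. The \emph{deficit} of a Lipschitz function $u$ such that
\begin{equation}\label{eq:norm}
\int_X u\di\mm=0,\qquad \int_X u^2\di\mm=1
\end{equation}
is the number
\[
\delta(u):=\int_X|\nabla u|^2\di\mm-N,\qquad\text{where}\quad |\nabla u|(x):=\limsup_{y\to x}\frac{|u(y)-u(x)|}{\sfd(x,y)} .
\]
The spectral gap $\lambda^{1,2}_{(X,\sfd,\mm)}$ is the infimum of $N+\delta(u)$ over these functions.

\begin{theorem}[Quantitative Obata theorem]\label{thm:main}
For every real $N>1$ there is a constant $C(N)$ for which the following holds. Let $(X,\sfd,\mm)$ be an essentially non-branching $\CD(N-1,N)$ space with $\mm(X)=1$ and $\supp\mm=X$. Then
\begin{equation}\label{eq:diam}
\pi-\diam X\le 2\pi\big(\lambda^{1,2}_{(X,\sfd,\mm)}-N\big)^{1/N},
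\end{equation}
and for every Lipschitz function $u$ satisfying \eqref{eq:norm} there is $P\in X$ such that
\begin{equation}\label{eq:main}
\big\|u-\sqrt{N+1}\cos\sfd_P\big\|_{L^2(\mm)}\le C(N)\,\delta(u)^{\eta},\qquad \eta=\min\Big\{\frac12,\frac1N\Big\}.
\end{equation}
Neither exponent can be increased.
\end{theorem}

The left side of \eqref{eq:main} never exceeds $1+\sqrt{N+1}$, so the estimate remains true with any smaller positive exponent. Theorem \ref{thm:main} therefore contains the main theorem of Cavalletti, Mondino and Semola \cite{CMS}, which consists of \eqref{eq:diam}, with a constant depending on $N$, and of \eqref{eq:main} with $\eta=1/(6N+4)$. (That result is quoted with $\eta=1/(8N+4)$ in \cite{FGS}.) They left the optimal exponent open and suggested that it might be of order $1/N$.

The related results closest to ours are the following.
\begin{itemize}
\item On closed manifolds, the link between $\lambda_1-N$ and $\pi-\diam$ goes back to Cheng \cite{Ch} and Croke \cite{Cr}, and was quantified by B\'erard, Besson and Gallot \cite{BBG}. Petersen \cite{Pe} and Bertrand \cite{Be} compared eigenfunctions with cosines of distance functions.
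\item For eigenfunctions it is classical to use that $u^2+|\nabla u|^2$ is almost constant; see for instance \cite{Au}. Fathi, Gentil and Serres \cite{FGS} proved a sharp $L^1$ estimate of this kind on $\RCD$ spaces, by means of Bochner's inequality.
\item Rearrangement was applied to the spectral gap by B\'erard and Meyer \cite{BM}, and extended to the present setting in \cite{MS,NV}. Fathi and Violo \cite{FV} combined it with stability on the model interval in order to control the distribution $u_\sharp\mm$. Our Proposition \ref{prop:amp} follows the same reduction, but also keeps track of $|\nabla u|$.
\end{itemize}

\subsection*{An overview of the proof}

As in \cite{CMS}, we start by disintegrating $\mm$ along the rays of the $L^1$-optimal transport from $u^+\mm$ to $u^-\mm$. There are then three steps.

First, each ray, with its measure, is the image of the model interval $([0,\pi],\sin^{N-1}t\di t)$, normalized, under a contraction. The contraction is strict when the ray is shorter than $\pi$. All the spectral analysis can thus be done on the model interval, where it amounts to an expansion in orthogonal polynomials. This gives \eqref{eq:diam}, and shows that $u$ is close to a multiple $c_q\cos t$ of the cosine on the ray with index $q$.

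Second, we have to show that $c_q$ is close to $\sqrt{N+1}$ for most $q$. This is the main difficulty in \cite{CMS}, where it is handled by a local Poincar\'e inequality on small balls around a pole. We look instead at the \emph{amplitude}
\[
R:=\sqrt{u^2+|\nabla u|^2}.
\]
The expansion just mentioned gives $R\approx|c_q|$ along each ray. The same expansion, applied to the monotone rearrangement of $u$, gives $R\approx\sqrt{N+1}$ on $X$. The sign of $c_q$ is dictated by the direction of the transport.

Third, a ray of length $\pi-\eps$ starts within distance $3N\eps$ of a maximum point $P$ of the Kantorovich potential. Hence $t$ may be replaced by $\sfd_P$.

The curvature assumption enters only through the localization theorem and the inequalities of Bishop--Gromov and L\'evy--Gromov. No stability result is quoted. In comparison with \cite{CMS}, we need no Bochner inequality or eigenfunction analysis on the rays, no compactness argument, no local Poincar\'e inequality, and no splitting into long and short rays. Two of our lemmas are known in essence. Lemma \ref{lem:contr} is a form of the isoperimetric bound of \cite{BBG} (see \cite[Lemma 3.1]{CMS} for real $N$), and Lemma \ref{lem:anti} is a version of \cite[Proposition 5.1]{CMM}. Both are proved in full.

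\section{Background material}

From now on $N>1$ is fixed and $(X,\sfd,\mm)$ is as in Theorem \ref{thm:main}. We discard the trivial case in which $X$ is a point.

\subsection{The model space}

On $[0,\pi]$ let
\[
h_N(t):=\frac{\sin^{N-1}t}{\omega_N},\qquad \mm_N:=h_N(t)\di t,\qquad V(t):=\mm_N([0,t]),
\]
where $\omega_N$ is chosen so that $V(\pi)=1$. Note that $V(\pi-t)=1-V(t)$. Norms and scalar products without a subscript are those of $L^2(\mm_N)$. We shall use that
\begin{equation}\label{eq:mono}
\frac{V(t)}{t^N}\quad\text{and}\quad\frac{\sin^Nt}{V(t)}\quad\text{are non-increasing on $(0,\pi]$.}
\end{equation}
Indeed, up to constant factors these are averages over $[0,t]$ of decreasing functions: of $(\sin s/s)^{N-1}$ with respect to $s^{N-1}\di s$, and of $\cos s$ with respect to $\mm_N$. In particular $V(t)\ge(t/\pi)^N$.

The Gegenbauer polynomials with parameter $(N-1)/2$, evaluated at $\cos t$ and normalized, form an orthonormal basis $(p_k)_{k\ge0}$ of $L^2(\mm_N)$. They satisfy
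\[
p_0=1,\qquad p_1=\sqrt{N+1}\cos,\qquad -(h_Np_k')'=\lambda_kh_Np_k,\qquad \lambda_k=k(k+N-1);
\]
see \cite[\S4.7]{Sz}. For Lipschitz $f$, integration by parts gives $\langle f',p_k'\rangle=\lambda_k\langle f,p_k\rangle$. So the functions $p_k'/\sqrt{\lambda_k}$, $k\ge1$, are orthonormal, and Bessel's inequality reads
\begin{equation}\label{eq:bessel}
\|f'\|^2\ge\sum_{k\ge1}\lambda_k\langle f,p_k\rangle^2,\qquad\text{with }\lambda_1=N,\quad\lambda_2=2(N+1).
\end{equation}

\subsection{Volume comparison and isoperimetry}

By the Bonnet--Myers and Bishop--Gromov theorems \cite[Section 2]{St}, $X$ is compact, $\diam X\le\pi$, and open balls satisfy
\begin{equation}\label{eq:BG}
\mm(B_r(x))\ge V(r)\qquad\text{for all }x\in X,\ r\in[0,\pi].
\end{equation}
For a Borel set $E$, let $E^r$ be its open $r$-neighbourhood and let $\mm^+(E):=\liminf_{r\downarrow0}\mm(E^r\setminus E)/r$. The L\'evy--Gromov inequality \cite[Theorem 1.2 and Remark 1.3]{CM} states that
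\begin{equation}\label{eq:LG}
\mm(E)=V(t)\quad\Longrightarrow\quad\mm^+(E)\ge h_N(t).
\end{equation}
We also need the coarea inequality \cite{BH}: if $u$ is Lipschitz and $a<b$, then
\begin{equation}\label{eq:coarea}
\int_a^b\mm^+(\{u>s\})\di s\le\int_{\{a<u<b\}}|\nabla u|\di\mm .
\end{equation}
We recall its proof. If $f$ is Lipschitz and $f_r(x):=\sup_{B_r(x)}f$, then $\{f_r>s\}=\{f>s\}^r$, and so
\[
\int_\R\mm\big(\{f>s\}^r\setminus\{f>s\}\big)\di s=\int_X(f_r-f)\di\mm .
\]
Dividing by $r$ and using Fatou's lemma on both sides gives $\int_\R\mm^+(\{f>s\})\di s\le\int_X|\nabla f|\di\mm$. Now take for $f$ the truncation of $u$ at the levels $a+\tau$ and $b-\tau$, and let $\tau\downarrow0$.

\subsection{$\CD(N-1,N)$ densities and localization}

Let $0<D\le\pi$. A probability density $h$ on $(0,D)$ is a \emph{$\CD(N-1,N)$ density} if $f:=h^{1/(N-1)}$ satisfies
\begin{equation}\label{eq:CD}
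f(x+\tau s)\sin|s|\ge f(x)\sin\big((1-\tau)|s|\big)+f(x+s)\sin(\tau|s|)
\end{equation}
whenever $x,x+s\in(0,D)$ and $\tau\in[0,1]$. Such an $f$ is concave. Hence it is positive and continuous on $(0,D)$, and differentiable outside a countable set.

Let $u$ be a Lipschitz function satisfying \eqref{eq:norm}. Kantorovich duality provides a $1$-Lipschitz function $\varphi:X\to\R$ and a non-negative measure $\Pi$ on $X\times X$, with marginals $u^+\mm$ and $u^-\mm$, such that
\begin{equation}\label{eq:dual}
\varphi(x)-\varphi(y)=\sfd(x,y)\qquad\text{for $\Pi$-a.e. }(x,y).
\end{equation}
The next statement is the localization theorem \cite[Theorem 5.1]{CM}, which extends Klartag's Riemannian result \cite{Kl}. Item (ii) records how the partition is defined there, in Section 3 and in the proof of Theorem 5.1.

\begin{theorem}[Localization]\label{thm:loc}
There are a measurable set $\cT\subset X$, a partition $\{X_q\}_{q\in Q}$ of $X$ into \emph{rays}, and a disintegration $\mm=\int_Q\mm_q\,\qq(\mathrm{d}q)$ into probability measures $\mm_q$ concentrated on $X_q$, with the following properties.
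\begin{itemize}
\item[(i)] We have $u=0$ $\mm$-a.e.\ outside $\cT$, and each point outside $\cT$ is a ray by itself.
\item[(ii)] Two points $x,y\in\cT$ lie on the same ray if and only if $|\varphi(x)-\varphi(y)|=\sfd(x,y)$.
\item[(iii)] For $\qq$-a.e.\ $q$ we have $\int u\di\mm_q=0$. Moreover, either $X_q$ is a point, or its closure is a geodesic segment on which $\mm_q$ has a $\CD(N-1,N)$ density with respect to arc length.
\end{itemize}
\end{theorem}

\section{One dimensional estimates}

\subsection{Stability on the model space}

The following lemma will be applied both to the rays and to the rearrangement.

\begin{lemma}\label{lem:model}
Let $w:[0,\pi]\to\R$ be Lipschitz with $\int w\di\mm_N=0$, and let $G$ be a bounded Borel function with $G\ge|w'|$ a.e. Put $c:=(N+1)\langle w,\cos\rangle$ and $\cE:=\|G\|^2-N\|w\|^2$. Then
\[
(N+2)\,\|w-c\cos\|^2\le\cE\qquad\text{and}\qquad\big\|\sqrt{w^2+G^2}-|c|\big\|^2\le3\cE .
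\]
\end{lemma}

\begin{proof}
The function $\rho:=w-c\cos$ is orthogonal to $p_0$ and $p_1$. Thus $\|\rho'\|^2\ge2(N+1)\|\rho\|^2$ by \eqref{eq:bessel}, and $\|w'\|^2-N\|w\|^2=\|\rho'\|^2-N\|\rho\|^2$. Since $G^2-|w'|^2\ge(G-|w'|)^2$, we obtain
\[
\cE\ \ge\ \big\|G-|w'|\big\|^2+\|\rho'\|^2-N\|\rho\|^2\ \ge\ \big\|G-|w'|\big\|^2+\tfrac12\|\rho'\|^2+\|\rho\|^2 .
\]
The middle expression is at least $(N+2)\|\rho\|^2$, which is the first claim. For the second, compare the lengths of the plane vectors $(w,G)$ and $(c\cos,|c|\sin)$:
\[
\big(\sqrt{w^2+G^2}-|c|\big)^2\le\rho^2+\big(G-|w'|+|\rho'|\big)^2\le\rho^2+3\big(G-|w'|\big)^2+\tfrac32|\rho'|^2 .
\]
The integral of the right side is at most $3\cE$.
\end{proof}

\subsection{Densities as contractions of the model}

On the line, a comparison of isoperimetric profiles is a Lipschitz bound for the monotone transport map. This observation is due to Bobkov and Houdr\'e, and was used for spectral comparison by Milman \cite[Section 4.3]{Mi}. In these terms the bound of \cite{BBG} takes the following form. For $\eps\in[0,\pi]$ set
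\[
L(\eps):=1-\frac1N\Big(\frac{\eps}{2\pi}\Big)^N .
\]

\begin{lemma}\label{lem:contr}
Let $h$ be a $\CD(N-1,N)$ density on $(0,D)$, with $D=\pi-\eps$. Then the increasing homeomorphism $T:[0,\pi]\to[0,D]$ that pushes $\mm_N$ forward to $h(x)\di x$ is $L(\eps)$-Lipschitz.
\end{lemma}

\begin{proof}
The map $T$ is defined by $\int_0^{T(t)}h=V(t)$. It is $C^1$ on $(0,\pi)$, with $T'=h_N/h(T)$. So it suffices to bound $T'(t)$ for the dense set of $t$ such that $f=h^{1/(N-1)}$ is differentiable at $x:=T(t)$.

Inequality \eqref{eq:CD} is an equality at $\tau=0$. Differentiating it there gives
\[
0<f(x+s)\le f(x)\cos s+f'(x)\sin s\qquad\text{for }-x<s<D-x .
\]
The right side is a positive multiple of $\sin(b+s)$ for some $b\in(0,\pi)$. As it does not vanish, the interval $J:=(b-x,b-x+D)$ is contained in $(0,\pi)$. Hence there is $\kappa>0$ such that
\[
h(x)=\kappa h_N(b),\qquad h(x+s)\le\kappa h_N(b+s)\quad\text{for }-x<s<D-x .
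\]
Integrating over negative $s$, over positive $s$, and over all $s$, we get
\begin{equation}\label{eq:three}
V(t)\le\kappa V(b),\qquad V(\pi-t)\le\kappa V(\pi-b),\qquad1\le\kappa\,\mm_N(J).
\end{equation}
If $b\le t$, then \eqref{eq:mono} and the first inequality give $(\sin t/\sin b)^N\le V(t)/V(b)\le\kappa$. If $b\ge t$, the second inequality gives the same bound, with $\pi-b$ and $\pi-t$ in place of $b$ and $t$. In both cases
\[
T'(t)=\frac1\kappa\Big(\frac{\sin t}{\sin b}\Big)^{N-1}\le\kappa^{-1/N}\le\mm_N(J)^{1/N}.
\]
Finally, $J$ misses one of the intervals $[0,\eps/2]$ and $[\pi-\eps/2,\pi]$. Therefore $\mm_N(J)\le1-V(\eps/2)\le1-(\eps/2\pi)^N$, and $\mm_N(J)^{1/N}\le L(\eps)$.
\end{proof}

\section{The estimate on the diameter}\label{sec:diam}

Fix a Lipschitz function $u$ satisfying \eqref{eq:norm}, write $\delta=\delta(u)$, and apply Theorem \ref{thm:loc}. Let $q$ be as in (iii), and let $\pi-\eps_q$ be the length of $X_q$.

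Parametrize the closure of $X_q$ by arc length, in the direction in which $\varphi$ decreases, and compose with the map $T$ of Lemma \ref{lem:contr}. We obtain an $L(\eps_q)$-Lipschitz curve $\gamma_q:[0,\pi]\to X$ such that
\begin{equation}\label{eq:curve}
(\gamma_q)_\sharp\mm_N=\mm_q,\qquad\varphi(\gamma_q(0))-\varphi(\gamma_q(\pi))=\sfd(\gamma_q(0),\gamma_q(\pi))=\pi-\eps_q .
\end{equation}
If $X_q$ is a point, the constant curve has these properties, with $\eps_q=\pi$. Set
\[
w_q:=u\circ\gamma_q,\qquad G_q:=|\nabla u|\circ\gamma_q,\qquad\delta_q:=\int_X\big(|\nabla u|^2-Nu^2\big)\di\mm_q=\|G_q\|^2-N\|w_q\|^2 .
\]
Then $w_q$ is Lipschitz, it has zero $\mm_N$-mean, and $|w_q'|\le L(\eps_q)G_q$ a.e. Moreover
\begin{equation}\label{eq:sum}
\int_Q\delta_q\,\qq(\mathrm{d}q)=\delta,\qquad\int_Q\|w_q\|^2\,\qq(\mathrm{d}q)=1 .
\end{equation}
The only quantities that we shall integrate in $q$ are built from $\mm_q$-integrals of fixed bounded Borel functions. Hence we need not discuss the measurability of $q\mapsto\gamma_q$.

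\begin{proposition}\label{prop:length}
For $\qq$-a.e.\ $q$,
\begin{equation}\label{eq:length}
\Big(\frac{\eps_q}{2\pi}\Big)^N\|w_q\|^2\le\delta_q .
\end{equation}
Consequently $\delta\ge0$, and \eqref{eq:diam} holds.
\end{proposition}

\begin{proof}
Write $L=L(\eps_q)\in(0,1]$. By \eqref{eq:bessel}, $N\|w_q\|^2\le\|w_q'\|^2\le L^2\|G_q\|^2$. Therefore
\[
\delta_q\ge(1-L^2)\|G_q\|^2\ge(1-L)N\|w_q\|^2,
\]
which is \eqref{eq:length}. Since $\eps_q\ge\pi-\diam X$, integration in $q$ and \eqref{eq:sum} give $(\pi-\diam X)^N\le(2\pi)^N\delta(u)$. Taking the infimum over $u$ proves \eqref{eq:diam}.
\end{proof}

\section{The estimate on almost optimal functions}

We keep the notation of Section \ref{sec:diam}, and we put
\[
A:=\sqrt{N+1},\qquad R:=\sqrt{u^2+|\nabla u|^2},\qquad c_q:=(N+1)\langle w_q,\cos\rangle .
\]

\subsection{Control of the amplitude}

The next estimate makes no reference to the rays.

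\begin{proposition}\label{prop:amp}
We have $\|R-A\|_{L^2(\mm)}\le3\sqrt\delta$.
\end{proposition}

\begin{proof}
Let $w(t):=\inf\{s:\mm(\{u>s\})\le V(t)\}$, for $t\in(0,\pi)$, be the non-increasing rearrangement of $u$. Then $w_\sharp\mm_N=u_\sharp\mm$; in particular $w$ has zero mean and $\|w\|=1$.

Let $g(u)$ be the conditional expectation of $|\nabla u|$ given $u$. That is, $g:\R\to[0,\infty)$ is a bounded Borel function such that
\[
\int_{u^{-1}(B)}|\nabla u|\di\mm=\int_{u^{-1}(B)}g(u)\di\mm\qquad\text{for all Borel sets }B\subset\R .
\]
Set $G:=g(w)$. The pair $(w,G)$ has the same law under $\mm_N$ as the pair $(u,g(u))$ under $\mm$. Since conditional expectation is an orthogonal projection,
\begin{equation}\label{eq:pyth}
\delta=\big\||\nabla u|-g(u)\big\|_{L^2(\mm)}^2+\cE,\qquad\text{where }\cE:=\|G\|^2-N\|w\|^2 .
\end{equation}

\textbf{Step 1.} We show that $w$ is Lipschitz and that $|w'|\le G$ a.e.

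Let $0<t_1<t_2<\pi$, and put $a=w(t_2)$ and $b=w(t_1)$. For $a<s<b$ we have $V(t_1)\le\mm(\{u>s\})\le V(t_2)$. Hence \eqref{eq:LG} and \eqref{eq:coarea} give
\[
\big(w(t_1)-w(t_2)\big)\min_{[t_1,t_2]}h_N\le\int_{\{a<u<b\}}|\nabla u|\di\mm=\int_{\{a<w<b\}}G\di\mm_N\le\int_{t_1}^{t_2}Gh_N\di t .
\]
As $G$ is bounded, $w$ is locally Lipschitz on $(0,\pi)$. Lebesgue's differentiation theorem now yields $|w'|\le G$ a.e., so $w$ extends to a Lipschitz function on $[0,\pi]$.

\textbf{Step 2.} We apply Lemma \ref{lem:model} to $(w,G)$.

Since $\|w\|=1$ and $\|\cos\|=1/A$, its first inequality gives $\big|A-|c|\big|\le A\|w-c\cos\|\le\sqrt{\cE}$. Together with the second inequality, this shows that
\[
\big\|\sqrt{u^2+g(u)^2}-A\big\|_{L^2(\mm)}=\big\|\sqrt{w^2+G^2}-A\big\|\le(1+\sqrt3)\sqrt{\cE}.
\]
Moreover $\big|R-\sqrt{u^2+g(u)^2}\big|\le\big||\nabla u|-g(u)\big|$ pointwise. By the Cauchy--Schwarz inequality and \eqref{eq:pyth}, we conclude that $\|R-A\|_{L^2(\mm)}^2\le\big(1+(1+\sqrt3)^2\big)\delta\le9\delta$.
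\end{proof}

\subsection{Orientation and position of the rays}

Mass moves along each ray in the direction in which $\varphi$ decreases (compare \cite{Kl}). This determines the sign of $c_q$.

\begin{lemma}\label{lem:sign}
For $\qq$-a.e.\ $q$ we have $c_q\ge0$.
\end{lemma}

\begin{proof}
By \eqref{eq:dual} and Theorem \ref{thm:loc}(i)--(ii), for $\Pi$-a.e.\ $(x,y)$ the points $x$ and $y$ lie on the same ray and $\varphi(x)\ge\varphi(y)$. Let $S\subset Q$ be measurable, let $s\in\R$, and put $E:=\{\varphi>s\}\cap\bigcup_{q\in S}X_q$. Then $y\in E$ implies $x\in E$, and so
\[
\int_S\Big(\int_{\{\varphi>s\}}u\di\mm_q\Big)\qq(\mathrm{d}q)=\int_Eu\di\mm=\int\big(\chi_E(x)-\chi_E(y)\big)\di\Pi\ge0 .
\]
Thus, for $\qq$-a.e.\ $q$, the inner integral is non-negative for all rational $s$.

If $X_q$ is a point, then $w_q=0$ and $c_q=0$. Otherwise $\varphi\circ\gamma_q$ is continuous and strictly decreasing. It follows that $U(t):=\int_0^tw_q\di\mm_N$ is non-negative for a dense set of $t$, hence for all $t$. Since $U(0)=U(\pi)=0$, integration by parts gives $\langle w_q,\cos\rangle=\int_0^\pi U(t)\sin t\di t\ge0$.
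\end{proof}

To locate the rays we use that almost antipodal points are almost unique, as in \cite[Proposition 5.1]{CMM}.

\begin{lemma}\label{lem:anti}
Let $x,y,z\in X$ and $\eps\ge0$. If $\sfd(x,z)\ge\pi-\eps$ and $\sfd(y,z)\ge\pi-\eps$, then $\sfd(x,y)\le3N\eps$.
\end{lemma}

\begin{proof}
Let $r:=\sfd(x,y)/2\le\pi/2$. We may assume that $r>\eps$. The balls $B_r(x)$, $B_r(y)$ and $B_{\pi-\eps-r}(z)$ are pairwise disjoint. By \eqref{eq:BG} and \eqref{eq:mono},
\[
2V(r)\le1-V(\pi-\eps-r)=V(r+\eps)\le(1+\eps/r)^NV(r)\le e^{N\eps/r}V(r).
\]
Hence $2r\le2N\eps/\log2\le3N\eps$.
\end{proof}

\subsection{Proof of the main theorem}

Estimate \eqref{eq:diam} was obtained in Proposition \ref{prop:length}. We prove \eqref{eq:main}, taking for $P$ a maximum point of $\varphi$. The left side of \eqref{eq:main} is at most $1+A$, so we may assume that $\delta\le1$. Define
\[
\alpha_q:=\int_X(R-A)^2\di\mm_q,\qquad e_q:=\delta_q+\alpha_q .
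\]
By \eqref{eq:sum} and Proposition \ref{prop:amp},
\begin{equation}\label{eq:e}
\int_Qe_q\,\qq(\mathrm{d}q)\le10\,\delta .
\end{equation}
The first three steps below hold for $\qq$-a.e.\ $q$.

\smallskip
\textbf{Step 1.} \emph{The shape of $u$ on a ray.} Apply Lemma \ref{lem:model} to $(w_q,G_q)$, for which $\cE=\delta_q$ and $\sqrt{w_q^2+G_q^2}=R\circ\gamma_q$. Since $c_q\ge0$ by Lemma \ref{lem:sign},
\[
|c_q-A|\le\|c_q-R\circ\gamma_q\|+\|R\circ\gamma_q-A\|\le\sqrt{3\delta_q}+\sqrt{\alpha_q}\le2\sqrt{e_q}.
\]
As $w_q-c_q\cos$ is orthogonal to $\cos$, it follows that
\begin{equation}\label{eq:shape}
\|w_q-A\cos\|^2=\|w_q-c_q\cos\|^2+\frac{(c_q-A)^2}{N+1}\le\delta_q+2e_q\le3e_q .
\end{equation}

\textbf{Step 2.} \emph{The length of a ray.} By \eqref{eq:shape}, $1=\|A\cos\|^2\le2\|w_q\|^2+6e_q$. Multiplying by $(\eps_q/2\pi)^N\le1$ and using \eqref{eq:length}, we get $(\eps_q/2\pi)^N\le8e_q$. Since $N\eta\le1$, this implies
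\begin{equation}\label{eq:eps}
\frac{\eps_q}{2\pi}\le\Big(\frac{\eps_q}{2\pi}\Big)^{N\eta}\le(8e_q)^{\eta}.
\end{equation}

\textbf{Step 3.} \emph{The position of a ray.} By the choice of $P$ and by \eqref{eq:curve},
\[
\sfd(P,\gamma_q(\pi))\ge\varphi(P)-\varphi(\gamma_q(\pi))\ge\varphi(\gamma_q(0))-\varphi(\gamma_q(\pi))=\pi-\eps_q .
\]
Lemma \ref{lem:anti}, applied to $P$, $\gamma_q(0)$ and $z=\gamma_q(\pi)$, gives $\sfd(P,\gamma_q(0))\le3N\eps_q$. Since $\gamma_q$ is $1$-Lipschitz, these two bounds yield
\begin{equation}\label{eq:pos}
t-\eps_q\le\sfd_P(\gamma_q(t))\le t+3N\eps_q\qquad\text{for all }t\in[0,\pi].
\end{equation}

\textbf{Step 4.} \emph{Conclusion.} By \eqref{eq:shape}, \eqref{eq:pos} and \eqref{eq:eps},
\[
\int_X(u-A\cos\sfd_P)^2\di\mm_q\le2\|w_q-A\cos\|^2+2(3NA\eps_q)^2\le6e_q+C(N)\,e_q^{2\eta}.
\]
We integrate in $q$. Since $2\eta\le1$, Jensen's inequality and \eqref{eq:e} give
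\[
\|u-A\cos\sfd_P\|_{L^2(\mm)}^2\le60\,\delta+C(N)(10\,\delta)^{2\eta}\le C'(N)\,\delta^{2\eta}.
\]
This proves \eqref{eq:main}.\qed

\subsection{Optimality of the exponents}

Both examples are subintervals of $[0,\pi]$ with the normalized restriction of $\mm_N$, so they are non-branching $\CD(N-1,N)$ spaces. On such a space $\cos\sfd_P(t)=\cos P\cos t+\sin P\sin t$.

First let $X=[\eps,\pi-\eps]$ with $0<\eps<\pi/4$, and let $u$ be the positive multiple of $\cos t$ that satisfies \eqref{eq:norm}. Since
\[
\int_\eps^{\pi-\eps}(\sin^2t-N\cos^2t)\sin^{N-1}t\di t=2\sin^N\!\eps\,\cos\eps,
\]
we have $\delta(u)\le C(N)\eps^N$. On the other hand $\pi-\diam X=2\eps$, and for every $P\in X$
\[
\|u-A\cos\sfd_P\|_{L^2(\mm)}\ge\Big|\int_X(u-A\cos\sfd_P)\di\mm\Big|=A\sin P\int_X\sin t\di\mm\ge c(N)\,\eps,
\]
with $c(N)>0$. Thus neither exponent in Theorem \ref{thm:main} can exceed $1/N$.

Next let $X=[0,\pi]$ and $u=\sqrt{1-\tau^2}\,p_1+\tau p_3$ with $0<\tau<1$. Then $\delta(u)=(\lambda_3-N)\tau^2$. The function $p_3$ is orthogonal to $\cos$, and also to $\sin$ because it is odd about $\pi/2$. Hence $\|u-A\cos\sfd_P\|\ge\langle u-A\cos\sfd_P,p_3\rangle=\tau$ for every $P$. So the exponent in \eqref{eq:main} cannot exceed $1/2$, and the proof of Theorem \ref{thm:main} is complete.

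\end{document}
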